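\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\lw}{\Lambda_\wedge}
\newcommand{\lc}{\Lambda^{\mathrm c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Section}[2]{\par\bigskip{\large #1. \ \textsc{#2}}\par\nopagebreak}
\newenvironment{statement}[1]
  {\begin{description}\item[\normalfont\textsc{#1.}]\itshape}
  {\end{description}}
\newcommand{\proof}{\textsc{Proof.} \ }
\newcommand{\qed}{\hfill$\Box$}

\title{A short proof of the Ritter--Weiss criterion\\ for non-abelian pseudomeasures}
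\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12.5cm}\small
\textsc{Abstract.} \ By a theorem of Ritter and Weiss, an Iwasawa
$L$-function with integral logarithm is a determinant as soon as it is one
on the subquotients having an abelian subgroup of index $l$. We give a short
and self-contained proof. It factors out one central commutator at a time.
At each step the error consists of $l$-th roots of unity, and these are
trivial because their mean value is $1$ modulo $l$.
\end{minipage}
\end{center}

\bigskip
Let $l$ be an odd prime and $K/k$ a Galois extension of totally real fields,
where $k$ is finite over $\Q$ and $K$ is finite over the cyclotomic
$\Z_l$-extension $k_\infty$ of $k$. Suppose that the Galois group $G$ is
pro-$l$ and that $\mu(K/k)=0$. The $l$-adic Artin $L$-functions of $K/k$ are
collected in one function $L_{K/k}$ on the characters of $G$. A non-abelian
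analogue of Serre's pseudomeasure [Se] exists once $L_{K/k}$ is known to lie
in $\Det K_1(\lw G)$, where $\lw G$ is the completed localization at $l$ of
the Iwasawa algebra.

The Theorem of Ritter and Weiss in [RW5, \S3] derives this from two
conditions. The logarithm $t_{K/k}$ of $L_{K/k}$ has to be integral, and the
assertion has to hold for certain subquotients of $G$ with an abelian
subgroup of index $l$. Their theorem is a step in their later proof of the
``main conjecture'' [RWm]. The conclusion is now known without the two
conditions, by [RWm] and by Kakde [Ka], but only at the price of congruences
coming from Hilbert modular forms and of a good deal more algebra.

The proof in [RW5], which is also the route of the survey [Ve, \S5], rests on
two structure theorems for the ideal $\fa=\ker(\lw G\to\lw G^\ab)$. One gives
the image of $1+\fa$ under the integral logarithm [RW3, Proposition 11]. The
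other says that $\Det(1+\fa)$ is torsion free [RW3, Lemma 12]; it depends on
a description of the torsion units in the abelian case and on Wall's
congruence between norm and transfer modulo a trace ideal. From these, the
snake lemma and Serre's pseudomeasure, one constructs an obstruction, shows
that it is torsion, shows that it is unique, and removes it by induction over
subgroups.

Our aim is a proof that uses none of this. We pass from $G/\langle z\rangle$
to $G$, for a central commutator $z$ of order $l$. The Adams operation takes
its values in the character ring of $G/\langle z\rangle$, so it drops out of
the problem, and the error left by the logarithm is visibly killed by $l$.
Of the two structure theorems only a small special case of each is then
needed, and both cases are proved directly (Lemmas 2.1 and 3.1). The
transfer, the trace ideal and the classification of torsion units do not
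occur.

The tools are classical, and what we contribute is the shorter route.
Induction along a central element of order $l$ and the congruence (2.1) come
from the theory of the group logarithm of Oliver and Taylor ([Ol, Chapter 6],
[Ty]; see also [RW3, p.\,40]). The units $\exp((z-1)x)$ are used for abelian
groups in [RWe, proof of Lemma 4]. The rotation of a determinant in Lemma 3.1
is the idea behind Wall's congruence [Wa], and averaging roots of unity goes
back to Higman [Hi].

The paper is arranged as follows. In \S1 we set up the language in which the
theorem is stated. Section 2 constructs units with a given logarithm, and \S3
deals with the roots of unity and proves the theorem. Like [RW5], we use the
standard fact that the group logarithm is integral. The appendix supplies its
proof, so that no result on $K_1(\lw G)$ has to be taken on trust.

\Section{1}{Notation and standard facts}
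Put $\Ga_k=G_{k_\infty/k}$, with generator $\gamma_k$, and write
$g\mapsto\bar g$ for the projection $G\to\Ga_k$. Its kernel $H$ is finite.
The letter $\Ga$ denotes a central open subgroup isomorphic to $\Z_l$; there
are arbitrarily small ones. The ring $\lw\Ga$ is the completion of the
localization of $\Z_l[[\Ga]]$ at $(l)$, a discrete valuation ring with prime
element $l$. Its endomorphism $\Psi$ is induced by $\gamma\mapsto\gamma^l$,
and likewise for $\lw\Ga_k$. The ring
$$\lw G=\lw\Ga\otimes_{\Z_l[[\Ga]]}\Z_l[[G]]$$
does not depend on $\Ga$, and coset representatives of $G/\Ga$ are a
$\lw\Ga$-basis of it. The bar extends to a ring homomorphism
$\lw G\to\lw\Ga_k$ which is injective on $\lw\Ga$.

Let $\fr$ be the ideal generated by $l$ and all $h-1$, $h\in H$. As $H$ is a
finite normal $l$-subgroup, a power of $\fr$ lies in $l\lw G$. Moreover
$\lw G/\fr=\F_l((\gamma_k-1))$ is a field. So $\lw G$ is a local ring with
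radical $\fr$, and every element of $K_1(\lw G)$ is represented by a unit.

Let $\Z_l^{\mathrm c}$ be the ring of integers of an algebraic closure
$\Q_l^{\mathrm c}$ of $\Q_l$, and put
$\lc=\Z_l^{\mathrm c}\otimes_{\Z_l}\lw\Ga_k$. This is a union of complete
discrete valuation rings, $\Psi$ acts on it through the second factor, and
$\exp:l\lc\to1+l\lc$ is an isomorphism with inverse $\log$. Characters have
values in $\Q_l^{\mathrm c}$ and open kernel, and $R_l(G)$ is the group they
generate. If $\rho:G\to GL_n(\Z_l^{\mathrm c})$ affords $\chi$, then
$g\mapsto\bar g\rho(g)$ extends to a ring homomorphism
$\hat\rho:\lw G\to M_n(\lc)$: take $\Ga\le\ker\rho$ and send $c\in\lw\Ga$ to
the scalar $\bar c$. For $x\in\lw G$ and $y\in(\lw G)^\times$ set
$$\Tr(x)(\chi)=\tr\hat\rho(x),\qquad\Det(y)(\chi)=\det\hat\rho(y).$$
These are the homomorphisms on $R_l(G)$ considered in [RW2, RW3] (compare
[Ve, \S4]). A homomorphism $\vp:R_l(G)\to(\lc)^\times$ is called a
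\emph{determinant} if it lies in $\Det K_1(\lw G)$, that is, if $\vp=\Det y$
for a unit $y$.

A \emph{section} of $G$ is a group $P=U/N$, with $U$ open in $G$ and $N$
finite and normal in $U$. Since $N\le H$, the bar is defined on $P$, and the
above applies to $P$ with its image in $\Ga_k$ as the cyclotomic quotient; we
continue to take all values in $\lc$. We write
$\vp_P(\chi)=\vp(\ind_U^G\infl_P^U\chi)$ for $\chi\in R_l(P)$.

\begin{statement}{Fact 1}
\begin{enumerate}
\item[\textup{(a)}] The quotient $T(\lw G)$ of $\lw G$ by the sums of
additive commutators is a finitely generated free $\lw\Ga$-module, and $\Tr$
is injective on it.
\item[\textup{(b)}] If $\vp$ is a determinant, then so is every $\vp_P$.
\end{enumerate}
\end{statement}

For (a), any $x$ is congruent modulo commutators to a sum $\sum c_ig_i$, where
$c_i\in\lw\Ga$ and the $g_i$ represent the conjugacy classes of $G/\Ga$. For
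characters of $G/\Ga$ we have $\Tr(x)(\chi)=\sum\bar c_i\bar g_i\chi(g_i)$.
This determines the $c_i$, because the character table is invertible.

For (b), let $G=\bigcup_iUb_i$ be the coset decomposition and
$\pr:\lw G\to\lw U$ the projection that kills the cosets other than $U$.
Right multiplication by $y$ on the left $\lw U$-module $\lw G$ has the matrix
$M(y)=(\pr(b_iyb_j^{-1}))_{i,j}$. The usual matrix form of an induced
representation, conjugated by $\mathrm{diag}(\bar b_i)$, shows that
\begin{equation}
\Det(y)(\ind_U^G\chi)=\Det(M(y))(\chi)\qquad(\chi\in R_l(U)).\tag{1.1}
\end{equation}
Now take the image of $M(y)$ in $K_1(\lw P)$.

The Adams operation $\psi_l$ on $R_l(G)$ is given by
$(\psi_l\chi)(g)=\chi(g^l)$.

\begin{statement}{Definition}
A homomorphism $\vp:R_l(G)\to(\lc)^\times$ has integral logarithm if there is
a $t\in\lw G$ with
\begin{equation}
\vp(\chi)^l=\Psi(\vp(\psi_l\chi))\cdot\exp\big(l\Tr(t)(\chi)\big)
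\qquad\text{for all }\chi\in R_l(G).\tag{1.2}
\end{equation}
\end{statement}

Such homomorphisms form a group.

\begin{statement}{Fact 2}
Every determinant has integral logarithm.
\end{statement}

This is the Oliver--Taylor theorem in the form of [RW3, Proposition 11]. A
proof is in \S4.

Finally, fix a finite set $S$ of primes of $k$ containing the infinite ones
and those ramified in $K$. The Iwasawa $L$-function $L_{K/k}$ of [RW2, \S4]
assigns to $\chi$ the quotient of power series in $\gamma_k-1$ that represents
the $S$-truncated $l$-adic Artin $L$-function of $\chi$. For intermediate
extensions one uses the primes above $S$. We need only the following
properties, for which see [RW2, Proposition 12] and [RW3, Corollary to
Theorem 9].

\begin{statement}{Fact 3}
If $\mu(K/k)=0$, then $L_{K/k}$ is a homomorphism $R_l(G)\to(\lc)^\times$ with
$L_{K/k}(\chi)^l\equiv\Psi L_{K/k}(\psi_l\chi)\bmod l\lc$. For a section
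$P=U/N$ one has $(L_{K/k})_P=L_{K^N/K^U}$.
\end{statement}

The \emph{logarithmic pseudomeasure} of [RW5] is the element
$t_{K/k}\in T(\lw G)[\frac1l]$ with
$$\Tr(t_{K/k})(\chi)=\frac1l\log\frac{L_{K/k}(\chi)^l}{\Psi L_{K/k}(\psi_l\chi)}\,.$$
So $t_{K/k}\in T(\lw G)$ says precisely that $L_{K/k}$ has integral logarithm.

\Section{2}{Units with prescribed logarithm}
In this section $G$ is non-abelian. Then $H$ is not contained in the centre
$Z(G)$, since $G/H$ is procyclic. Acting on the finite $l$-group
$H/(H\cap Z(G))$, the pro-$l$ group $G$ fixes an element of order $l$. Let
$h\in H$ represent it, take $g\in G$ not commuting with $h$, and define $z$ by
$$ghg^{-1}=zh.$$
Then $1\ne z\in H\cap Z(G)$, and $z^l=1$ because $h^l$ is central. Put
$\pi=z-1\in\fr$.

\begin{statement}{Lemma 2.1}
For every $x\in\lw G$ there is a $u\in1+\pi\lw G$ with
$(\Det u)^l=\exp(l\Tr(\pi x))$.
\end{statement}

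\proof The $x$ for which such a $u$ exists form an additive group $X$. Since
$\det\exp(lY)=\exp(l\tr Y)$ for matrices $Y$ over $\lc$, we have $x\in X$
whenever $\exp(l\pi x)=u^l$ for some $u\in1+\pi\lw G$.

Sending $z$ to a primitive $l$-th root of unity $\zeta$ identifies the ideal
$\pi\Z_l[z]$ with the maximal ideal of $\Z_l[\zeta]$, in which $\pi$ has
valuation $1$ and $l$ has valuation $l-1$. Hence, in $\Z_l[z]$ and for
$n\ge1$,
$$\frac{\pi^n}{n!}\in(\pi),\qquad
\frac{\pi^n}{n}\in(\pi^2)\ \text{ if }n\ne1,l,\qquad
\frac{\pi^l}{l}\equiv-\pi\bmod(\pi^2),\qquad \frac{\pi^n}{n}\to0 .$$
This gives three kinds of elements of $X$.
\begin{enumerate}
\item $\fr\subset X$. For $x\in\fr$ we have $x^n\to0$, so $u=\exp(\pi x)$
converges in $1+\pi\lw G$, and $u^l=\exp(l\pi x)$.
\item $x-x^l\in X$ for all $x\in\lw G$. Indeed, for $u=1+\pi x$ the
logarithmic series converges, $u^l=\exp(l\log u)$, and
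\begin{equation}
\log u=\pi(x-x^l+\pi x')\quad\text{with }x'\in\lw G.\tag{2.1}
\end{equation}
So $x-x^l+\pi x'\in X$, and $\pi x'\in X$ by 1.
\item $ch\in X$ for all $c\in\lw\Ga$. Here $u=1$ will do: $zh$ is conjugate to
$h$, so $\Tr(\pi ch)=0$.
\end{enumerate}
Now let $x$ be arbitrary and $q=[\Ga_k:\bar\Ga]$. The $q$-th powers in
$\lw G/\fr=\F_l((\gamma_k-1))$ form the subfield $\F_l((\gamma_k^q-1))$, which
is the image of $\lw\Ga$. Thus $x^q\equiv c\equiv ch\bmod\fr$ for some
$c\in\lw\Ga$. By 2, 1 and 3, in this order,
$x\equiv x^q\equiv ch\equiv0\bmod X$.\qed

\Section{3}{Roots of unity and the theorem}
Characters of degree $1$ are called linear.

\begin{statement}{Lemma 3.1}
Let the section $P$ have an abelian subgroup $A$ of index $l$, and let
$w=\Det y$ with $y\in(\lw P)^\times$. If $w^l=1$ and $w$ is trivial on the
linear characters of $P$, then $w(\ind_A^P\lambda)=1$ for every linear
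character $\lambda$ of $A$.
\end{statement}

\proof Take $\Ga\le A$ central in $P$. As it may be chosen arbitrarily small,
it suffices to treat the characters $\lambda$ of $A/\Ga$. The subgroup $A$ is
normal; pick $b\in P\setminus A$. Let $\pr:\lw P\to\lw A$ and
$\ve:\lw A\to\lw\Ga$ be the projections that kill the non-trivial cosets. For
$x_0,\dots,x_{l-1}\in\lw P$ put
$$D(x_0,\dots,x_{l-1})=\det\big(\pr(b^ix_ib^{-j})\big)_{0\le i,j<l}\in\lw A,
\qquad \mathrm N(x)=D(x,\dots,x).$$
Then $D$ is additive in each variable, and $\mathrm N(x)=\det M(x)$ is
multiplicative.

Conjugation by $b$ raises the exponents $i$ and $j$ by one. After it, the
factor $b^l\in A$ in the last row cancels against $b^{-l}$ in the last column.
Moving this row and this column to the front, we find
$$b\,D(x_0,\dots,x_{l-1})\,b^{-1}=D(x_{l-1},x_0,\dots,x_{l-2}).$$
Conjugation does not affect $\ve$, so $\ve D$ is invariant under rotation of
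its variables. In the expansion of $\ve D(x+x',\dots,x+x')$ the mixed terms
fall into orbits of length $l$. Therefore
\begin{center}
\emph{the map $x\mapsto\ve\mathrm N(x)$ is additive modulo $l$.}
\end{center}
For $g\in[P,P]$ we have $\mathrm N(xg)=\mathrm N(x)$, as $\lw A$ is
commutative. So $\ve\mathrm N$ vanishes modulo $l$ on all sums of elements
$xg-x$, that is, on the kernel of $\lw P\to\lw P^\ab$. This kernel contains
$y-1$, by Fact 1(a) for $P^\ab$, since $\Tr(y-1)(\chi)=w(\chi)-1=0$ for linear
$\chi$. We conclude that $m=\overline{\ve\mathrm N(y)}\in\lw\Ga_k$ satisfies
$m\equiv1\bmod l$.

On the other hand, write $\mathrm N(y)=\sum_ac_aa$ with $c_a\in\lw\Ga$ and $a$
running through representatives of $A/\Ga$. By (1.1),
$w(\ind\lambda)=\sum_a\bar c_a\bar a\lambda(a)$, and summing over the
characters $\lambda$ of $A/\Ga$ yields
$$[A:\Ga]\cdot m=\sum_\lambda w(\ind\lambda).$$
The right side is a sum of $[A:\Ga]$ $l$-th roots of unity. Like the left
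side it is fixed by the Galois group of $\Q_l^{\mathrm c}/\Q_l$, which permutes
the primitive $l$-th roots transitively, so it is a rational integer. As $m$ is
$l$-integral and $[A:\Ga]$ is a power of $l$, we get $m\in\Z$. Now $|m|\le1$,
$m\equiv1\bmod l$ and $l$ is odd, so $m=1$. But roots of unity with mean value
$1$ are all equal to $1$.\qed

\begin{statement}{Theorem}
Let $\vp:R_l(G)\to(\lc)^\times$ be a homomorphism such that
\begin{enumerate}
\item[\textup{(i)}] $\vp$ has integral logarithm,
\item[\textup{(ii)}] $\vp_P$ is a determinant for every section $P=U/N$ with
$U\ge Z(G)$ that has an abelian subgroup of index $l$.
\end{enumerate}
Then $\vp$ is a determinant.

In particular, let $\mu(K/k)=0$ and $t_{K/k}\in T(\lw G)$. Suppose that
$L_{F/f}\in\Det K_1(\lw G_{F/f})$ for each Galois extension $F/f$ with
$k\subset f\subset F\subset K$ such that $[K:F]$ is finite, $Z(G)$ fixes $f$,
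and $G_{F/f}$ has an abelian subgroup of index $l$. Then
$L_{K/k}\in\Det K_1(\lw G)$.
\end{statement}

\proof The second assertion, which is the theorem of [RW5], is the case
$\vp=L_{K/k}$ of the first, by Fact 3. We prove the first by induction on
$|H|$. An abelian $G$ is itself one of the sections in (ii). So let $G$ be
non-abelian, take $z$ and $\pi$ from \S2, and put $\tilde G=G/\langle z\rangle$.
We regard $R_l(\tilde G)$ as a subgroup of $R_l(G)$. By Facts 1(b) and 2,
dividing $\vp$ by a determinant preserves (i) and (ii).

Both conditions pass to $\vp_{\tilde G}$, because $Z(G)$ maps into
$Z(\tilde G)$. By induction, $\vp_{\tilde G}$ is the determinant of a unit of
$\lw\tilde G=\lw G/\pi\lw G$. This lifts to a unit of the local ring $\lw G$.
Dividing by the determinant of the lift, we may assume that $\vp$ is trivial
on $R_l(\tilde G)$.

Since $(gz)^l=g^l$ for all $g\in G$, every $\psi_l\chi$ lies in
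$R_l(\tilde G)$. So (1.2) has become
$$\vp^l=\exp(l\Tr t).$$
In particular $\Tr t$ vanishes on $R_l(\tilde G)$. By Fact 1(a) the image of
$t$ in $\lw\tilde G$ is a sum of additive commutators. Subtracting lifts of
these does not change $\Tr t$, so we may take $t\in\pi\lw G$. Lemma 2.1 now
gives a $u\in1+\pi\lw G$ for which
$$w=\vp/\Det u\quad\text{satisfies}\quad w^l=1.$$
This $w$ satisfies (ii). It is trivial on $R_l(\tilde G)$, hence on the linear
characters of $G$, as $z$ is a commutator.

We claim that $w(\ind_V^G\lambda)=1$ for all linear characters $\lambda$ of all
open subgroups $V\ge Z(G)$. This has just been seen for $V=G$. If $V\ne G$,
choose $U>V$ with $[U:V]=l$ and assume the claim for $U$. Then $w_P$, for
$P=U/[V,V]$ and $A=V/[V,V]$, satisfies the hypotheses of Lemma 3.1, and the
conclusion of that lemma is the claim for $V$.

Finite $l$-groups are monomial, so every irreducible character of $G$ is
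induced from a linear character of some open subgroup $V$. Here $V\ge Z(G)$,
since an irreducible character does not vanish at a central element. Hence
$w=1$ and $\vp=\Det u$.\qed

\textsc{Remarks.}
\begin{enumerate}
\item Neither Galois equivariance of $\vp$ nor compatibility with twists by
characters of $\Ga_k$ has been assumed.
\item In (ii) one may replace $Z(G)$ by any fixed open abelian normal subgroup
$B$, for instance a maximal one, which leaves fewer sections to be checked.
In the induction, replace $B$ by its image in $\tilde G$. In the last step,
use that an irreducible character $\chi$ is induced from a linear character of
some $V\ge B$. To see this, factor out $\ker\chi$ and enlarge $B$ to a maximal
abelian normal subgroup. If $\chi(1)>1$, this subgroup is not central, so by
Clifford's theorem $\chi$ is induced from a proper subgroup containing it.
Now repeat.
\end{enumerate}

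\Section{4}{Appendix}
We prove Fact 2 by the usual count of cyclic words (compare [Ol, Chapter 6]
and [Ty]). Define the additive map $\Phi:\lw G\to\lw G$ by
$\Phi(cg)=\Psi(c)g^l$ for $c\in\lw\Ga$ and $g\in G$. It is unchanged on
shrinking $\Ga$, and with $\Ga\le\ker\chi$ one reads off
\begin{equation}
\Tr(\Phi x)(\chi)=\Psi\big(\Tr(x)(\psi_l\chi)\big).\tag{4.1}
\end{equation}
Let $C$ be the abelian subgroup generated by $\Ga$ and a preimage of
$\gamma_k$. The local ring $\lw C$ maps onto $\lw G/\fr$, so every unit of
$\lw G$ is a product $y(1-x)$ with $y\in(\lw C)^\times$ and $x\in\fr$. We treat
the two factors separately.

On $\lw C$ the map $\Phi$ is a ring endomorphism, congruent modulo $l$ to the
$l$-th power map. So $y^l=\Phi(y)\exp(lt)$ with $t\in\lw C$. Decomposing the
restriction of $\chi$ to $C$ into linear characters, on which $\Det$ and $\Tr$
agree, we get $\Det(\Phi y)(\chi)=\Psi(\Det(y)(\psi_l\chi))$ from (4.1) for
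$C$. This proves (1.2) for $\Det y$.

For $x\in\fr$ we first show that there are $t_n\in T(\lw G)$ with
\begin{equation}
x^n-\Phi(x^{n/l})=nt_n\quad\text{in }T(\lw G)\qquad(n\ge1),\tag{4.2}
\end{equation}
where the second term is omitted if $l\nmid n$. Write $x=\sum c_ig_i$, with
$c_i\in\lw\Ga$ and $g_i\in G$, and expand its powers as sums over words in the
indices $i$. A word of length $n$ is $v^d$ for a unique word $v$ which is not a
proper power. Let $c$ and $g$ be the products of the $c_i$ and of the $g_i$
along $v$. The $n/d$ rotations of $v$ are distinct, and they have the same $c$
and conjugate $g$. Their joint contribution to the left side of (4.2) is
$$\frac nd\,c^dg^d\quad\text{if }l\nmid d,\qquad\qquad
\frac nd\,\big(c^d-\Psi(c)^{d/l}\big)g^d\quad\text{if }l\mid d.$$
In the first case $d$ is a unit. In the second, $c^l\equiv\Psi(c)\bmod l$
implies $c^d\equiv\Psi(c)^{d/l}\bmod d\lw\Ga$. So (4.2) holds.

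Choose $e$ with $\fr^e\subset l\lw G$. The left side of (4.2) is divisible by
$l^{\lfloor n/(le)\rfloor}$, so $t_n\to0$ in the free module $T(\lw G)$. For
$\chi$ afforded by $\rho$ and a variable $s$, put
$$E_\chi(s)=\det(1-s\hat\rho(x))
=\exp\Big(-\sum_{n\ge1}\Tr(x^n)(\chi)\frac{s^n}n\Big),$$
and extend this multiplicatively to $\chi\in R_l(G)$. By (4.1) and (4.2),
$$E_\chi(s)^l=(\Psi E_{\psi_l\chi})(s^l)\cdot
\exp\Big(-l\sum_{n\ge1}\Tr(t_n)(\chi)s^n\Big),$$
with $\Psi$ acting on coefficients. As $x^n\to0$ and $t_n\to0$, all three power
series have coefficients tending to $0$, so we may put $s=1$. This gives (1.2)
for $\Det(1-x)$, with $t$ a representative of $-\sum_nt_n$.\qed

\bigskip
{\large\textsc{References}}

{\small
\begin{list}{}{\setlength{\leftmargin}{16mm}\setlength{\labelwidth}{14mm}
\setlength{\itemsep}{0pt}}
\item[{[Hi]}] Higman, G., \emph{The units of group-rings.} Proc.\ London Math.\
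Soc.\ (2) \textbf{46} (1940), 231--248
\item[{[Ka]}] Kakde, M., \emph{The main conjecture of Iwasawa theory for totally
real fields.} Invent.\ Math.\ \textbf{193} (2013), 539--626
\item[{[Ol]}] Oliver, R., \emph{Whitehead Groups of Finite Groups.} LMS Lecture
Note Series \textbf{132}, Cambridge (1988)
\item[{[RW2]}] Ritter, J.\ and Weiss, A., \emph{Toward equivariant Iwasawa
theory, II.} Indag.\ Math.\ \textbf{15} (2004), 549--572
\item[{[RW3]}] Ritter, J.\ and Weiss, A., \emph{Toward equivariant Iwasawa
theory, III.} Math.\ Ann.\ \textbf{336} (2006), 27--49
\item[{[RW5]}] Ritter, J.\ and Weiss, A., \emph{Non-abelian pseudomeasures and
congruences between abelian Iwasawa $L$-functions.} Pure Appl.\ Math.\ Q.\
\textbf{4} (2008), 1085--1106; arXiv:0711.0581
\item[{[RWe]}] Ritter, J.\ and Weiss, A., \emph{The integral logarithm in
Iwasawa theory: an exercise.} J.\ Th\'eor.\ Nombres Bordeaux \textbf{22}
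(2010), 197--207
\item[{[RWm]}] Ritter, J.\ and Weiss, A., \emph{On the ``main conjecture'' of
equivariant Iwasawa theory.} J.\ Amer.\ Math.\ Soc.\ \textbf{24} (2011),
1015--1050
\item[{[Se]}] Serre, J.-P., \emph{Sur le r\'esidu de la fonction z\^eta
$p$-adique d'un corps de nombres.} C.\ R.\ Acad.\ Sci.\ Paris \textbf{287}
(1978), s\'erie A, 183--188
\item[{[Ty]}] Taylor, M.\,J., \emph{Classgroups of Group Rings.} LMS Lecture
Note Series \textbf{91}, Cambridge (1984)
\item[{[Ve]}] Venjakob, O., \emph{On the work of Ritter and Weiss in comparison
with Kakde's approach.} In: Noncommutative Iwasawa Main Conjectures over
Totally Real Fields, Springer Proc.\ Math.\ Stat.\ \textbf{29} (2013);
arXiv:1110.6366
\item[{[Wa]}] Wall, C.\,T.\,C., \emph{Norms of units in group rings.} Proc.\
London Math.\ Soc.\ (3) \textbf{29} (1974), 593--632
\end{list}
}

\end{document}
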